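# Detecting Multi-Spin Interactions Above and Below the Spin-Glass Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Confirmation testing asks whether a fitted pairwise Ising model has omitted interactions that are present in the data. We give a confirmation test that needs no second Monte Carlo (MC) simulation, and we bound the number of configurations required. Consider the Sherrington–Kirkpatrick model on $N$ spins, with additional Gaussian $p$-spin couplings of total variance $\gamma^2N$, where $0<\gamma^2\le 1/12$. Above the critical temperature, of order $N^{p/2-1}$ configurations are necessary, and for $p\ge7$ they are sufficient. Below it, $N^{2+o(1)}$ configurations suffice for every fixed $p$, using only three- and four-spin correlations. Estimating the same couplings requires at least of order $N^{p-1}$ configurations at any temperature. We also obtain the optimal detection rate for weak random interactions on an arbitrary background.

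## 1. Introduction

Pairwise Ising models are routinely fitted to data on neurons, proteins and social networks. The fit can be made by correlation function matching (CFM), which Swendsen derived from Callen's identity [1,2] and which is equivalent to pseudo-likelihood [3]. A successful fit does not show that pair interactions are enough. Albert and Swendsen [4] proposed to check this by simulating the fitted model and comparing correlations that had not been fitted. They demonstrated this *confirmation test* numerically for four-spin plaquettes. It requires an equilibrated simulation and a choice of correlations to inspect, and it has no error guarantee.

Later rigorous work has mostly concerned estimation. Multi-spin couplings can be learned when their absolute sum at each site is bounded [5]. Chandrasekaran and Klivans [6] extended this to spin glasses at any fixed temperature, with $N^{O(p)}$ configurations and operations. Faster methods exist for sparse models when the dynamics is observed [7]. Work on testing includes comparison with a specified model [8], conditional tests on lattices [9], and identification of the order in Curie–Weiss models [10]. We know of no earlier result that gives the cost of detecting multi-spin couplings in a spin glass whose pair couplings are unknown.

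Write $S_\alpha=\prod_{i\in\alpha}\sigma_i$. The data are $N_{MC}$ independent configurations with probabilities proportional to $e^{\mathcal H}$, where

$$\mathcal H=\mathcal H_*+\Delta,\qquad \Delta=\sum_{|\alpha|=p}K_\alpha S_\alpha,\qquad K_\alpha\sim\mathcal N\Big(0,\ \rho^2\big/\tbinom Np\Big).\tag{1}$$

The $K_\alpha$ are independent of each other and of the background $\mathcal H_*$. They are drawn once and are not observed. We assume $\rho\ge1/N$ and put $\bar\rho=\min(\rho,1)$.

Let $F_i$ be the local field at site $i$, and let $\langle\cdot\rangle$ be the thermal average. The null hypothesis is the class $\mathcal P_L$ of all Hamiltonians $h\cdot\sigma+\frac12\sigma^TJ\sigma$, with $J$ symmetric and zero on the diagonal, such that

$$\|J\|\le L,\qquad \|h\|\le L\sqrt N,\qquad \max_i\langle|F_i|\rangle\le L\sqrt{\log N}.\tag{2}$$

Norms are Euclidean or operator norms unless marked. The class contains every pairwise model with $|h_i|+\sum_l|J_{il}|\le L$. For large $L$ it also contains, with probability tending to one, the Sherrington–Kirkpatrick (SK) model at any fixed $\beta$. This model has $h=0$ and independent $J_{il}\sim\mathcal N(0,\beta^2/N)$.

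Fix $\delta\in(0,1/2)$. A test *detects* $\Delta$ if, for large $N$, it accepts each member of $\mathcal P_L$ and rejects (1), each with probability at least $1-\delta$. The rejection probability includes the draw of the couplings. Constants $c,C>0$ may depend on $p,\beta,L,\delta$.

**Theorem 1.** *Let $\mathcal H_*$ be the SK Hamiltonian with $\beta>0$. Let $p\ge4$ and $\rho^2\le N/12$, and let $L$ be sufficiently large.*

*(a) If $\beta<1$, detection requires $N_{MC}\ge cN^{p/2}/\rho^2$, even when $J$ is revealed.*

*(b) For every $\beta$ and $p\ge7$, $CN^{p/2}/\rho^2$ configurations suffice. For $p=6$ this holds with an extra factor $N^{o(1)}$.*

*(c) If $\beta>1$, then $N^{2+o(1)}/\bar\rho^{\,2}$ configurations suffice. The test does not depend on $p$ and runs in polynomial time.*

**Theorem 2.** *Let $p\ge3$ and $\rho\le1$. One test detects $\Delta$ on every background $\mathcal H_*$ from $CN^{p/2}/\rho^2+N^{2+o(1)}/\rho$ configurations. For $\mathcal H_*=0$, every test needs $cN^{p/2}/\rho^2$.*

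Theorem 2 is sharp up to a constant for $p\ge5$, and up to $N^{o(1)}$ for $p=4$.

The intuition for Theorem 1(c) is that frozen spins turn a $p$-spin term into effective terms of lower order. External biases are known to play this role in learning theory [11]. Here the ordering is spontaneous, and the proof does not identify the pure states. We begin with the accuracy of the pairwise fit.

## 2. CFM equations and auxiliary fields

Put $r_i=\sigma_i-\tanh F_i$ and $W_i=\operatorname{sech}^2F_i$. Let $\partial_if$ be half the difference between the values of $f$ at $\sigma_i=1$ and $\sigma_i=-1$. Summing over $\sigma_i$ gives Callen's identity in the form

$$\langle r_if\rangle=\langle W_i\,\partial_if\rangle.\tag{3}$$

Let $\phi_i=(\sqrt N,(\sigma_l)_{l\ne i})$. In a pairwise model $F_i=\psi_i\cdot\phi_i$, where $\psi_i=(h_i/\sqrt N,(J_{il})_{l\ne i})$. The CFM equations for $n$ configurations are

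$$\sum_{a=1}^n\phi_i^a\big[\sigma_i^a-\tanh(\hat\psi_i\cdot\phi_i^a)\big]=0.\tag{4}$$

Averaging the two estimates of each coupling gives $\hat h$, a symmetric $\hat J$, and a Hamiltonian $\hat{\mathcal H}$. We call the fit *admissible* if (4) has a unique solution, $\|\hat J\|\le L+1$, and $\|\hat h\|\le(L+1)\sqrt N$.

Given an admissible fit and a new configuration $\sigma$, draw a standard Gaussian vector $z$ and set

$$A=\hat J+(L+1)\mathbb 1,\qquad y=A^{1/2}\sigma+z,\qquad Y=\hat h+A^{1/2}y.$$

This is the Hubbard–Stratonovich transformation, in the form used for sampling in [12]. Expanding the Gaussian density shows that, for any true Hamiltonian,

$$P(\sigma\mid y)\propto\exp\big[Y\cdot\sigma+\mathcal H(\sigma)-\hat{\mathcal H}(\sigma)\big].\tag{5}$$

If the fit is exact, the spins are therefore independent given $y$, with means $m_i=\tanh Y_i$.

Throughout, $\omega=\exp[(\log N)^{2/3}]=N^{o(1)}$.

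**Lemma 1.** *Let $\mathcal H\in\mathcal P_L$, $N^{-3}\le\theta\le1$ and $n=\lceil\omega N^2/\sqrt\theta\,\rceil$. With probability $1-o(1)$, uniformly in $\mathcal H$, the fit is admissible and*

$$\|\hat h-h\|^2+N\|\hat J-J\|^2\le s,\qquad s=o(\sqrt\theta).\tag{6}$$

*Proof.* We first show that

$$\mathcal I_i:=\langle W_i\phi_i\phi_i^T\rangle\succeq\Lambda^{-1}\mathbb 1,\qquad\Lambda=e^{C\sqrt{\log N}}.\tag{7}$$

Use (5) with $\hat{\mathcal H}=\mathcal H$, and write $E_y$ for the conditional average. Let $f=\sqrt Nv_0+v\cdot\sigma$, with $v_i=0$ and $v_0^2+\|v\|^2=1$. Then $B:=f(m)^2+\|v\|^2\ge1/3$.

Let $\bar Y$ be the average of the $|Y_l|$ with weights proportional to $v_l^2$, or zero if $v=0$. Since $\operatorname{sech}^2Y\ge e^{-2|Y|}$, Jensen's inequality gives $E_yf^2\ge Be^{-2\bar Y}$. Hoeffding's inequality gives $E_yf^4\le CB^2$ and $E_y\cosh^4F_i\le Ce^{4|F_i(m)|}$. Applying Cauchy–Schwarz twice,

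$$E_y[W_if^2]\ge\frac{(E_yf^2)^2}{E_y[f^2\cosh^2F_i]}\ge c\,e^{-4\bar Y-2|F_i(m)|}.$$

Now $F_i(m)=E_yF_i$, and $Y_l$ is $F_l+(L+1)\sigma_l$ plus a Gaussian of variance $L+1$. By (2), both $\bar Y$ and $|F_i(m)|$ have mean at most $C\sqrt{\log N}$. Jensen's inequality proves (7).

Next we linearize (4) at one site, dropping the index $i$. Put

$$G=\sum_aW^a\phi^a\phi^{aT},\qquad u=G^{-1}\sum_ar^a\phi^a,\qquad\|d\|_G^2=d^TGd.$$

The following bounds hold with probability $1-O(N^{-2})$. By (7) and the matrix Chernoff inequality [13],

$$\big\|(n\mathcal I)^{-1/2}G(n\mathcal I)^{-1/2}-\mathbb 1\big\|\le C\sqrt{\nu\log N},\qquad\nu=4\Lambda N/n.\tag{8}$$

Note that $\nu N\log^2N\to0$, and that (8) implies $\phi^TG^{-1}\phi\le\nu$ for every configuration. Given all the $\phi^a$, the $r^a$ are independent and centered, with variances $W^a$. Apply Bernstein's inequality to each $\phi^a\cdot u$ and each coordinate of $G^{1/2}u$. Since $n\le N^4$, a union bound gives

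$$\max_a|\phi^a\cdot u|^2\le C\nu\log N,\qquad\|u\|_G^2\le CN\log N.$$

Write $\tanh(F^a+x)-\tanh F^a=W^a[x+R_a(x)]$, where $|R_a(x)|\le Cx^2$ for $|x|\le1$. In terms of $d=\hat\psi-\psi$, Eq. (4) reads

$$d=u-G^{-1}\sum_aW^a\phi^aR_a(\phi^a\cdot d).$$

On the ball $\|d-u\|_G\le1$, the squared $G$-norm of the last term is at most

$$\sum_aW^aR_a^2\le C\max_a|\phi^a\cdot d|^2\,\|d\|_G^2\le C\nu N\log^2N=o(1).$$

Brouwer's theorem gives a solution in this ball. It is unique because the log pseudo-likelihood is strictly concave. By (8), replacing $G$ by $n\mathcal I$ changes $u$ by $o(1)$ in the $G$-norm. Hence, at every site,

$$\Big\|d_i-\frac1n\sum_ar_i^a\,\mathcal I_i^{-1}\phi_i^a\Big\|^2\le\frac{8\Lambda}n.\tag{9}$$

To combine the sites we need a variance bound of the type used by Chatterjee [14]. Let $c_i$ be affine functions with $\partial_lc_i=b_{il}$ and $b_{ii}=0$. Then

$$\Big\langle\Big(\sum_ir_ic_i\Big)^2\Big\rangle\le C\sum_i\langle c_i^2\rangle+C\sum_{i,l}b_{il}^2.\tag{10}$$

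Indeed, for $i\ne l$, two uses of (3) give

$$\langle r_ic_ir_lc_l\rangle=b_{li}\langle W_l\,\partial_l(W_ic_i)\rangle+\langle W_ic_i(c_l-2\sigma_ib_{li})\,\partial_ir_l\rangle.$$

We have $\partial_ir_l=-J_{il}W_l+O(J_{il}^2)$, and both $|\partial_ir_l|$ and $|\partial_lW_i|$ are at most $|J_{il}|$. The right side is thus

$$-J_{il}\langle W_ic_iW_lc_l\rangle+O\big(\langle J_{il}^2|c_ic_l|+|b_{li}J_{il}c_i|+|b_{il}b_{li}|\rangle\big).$$

Summing with $\|J\|\le L$ and $\sum_lJ_{il}^2\le L^2$ proves (10).

Finally, let $X$ be the $N\times(N+1)$ matrix whose $i$th row is $r_i\mathcal I_i^{-1}\phi_i$, with a zero inserted for spin $i$. It has mean zero, $\|X\|\le C\Lambda N$, and $\|\langle X^TX\rangle\|\le\Lambda N$. Applying (10) to each coordinate of $X^Tv$, for a unit vector $v$, gives $\|\langle XX^T\rangle\|\le C\Lambda^2N$.

By the matrix Bernstein inequality [13] and (9), the matrix with rows $d_i$ has squared norm at most $C\Lambda^2N\log N/n$. This gives (6) with $s=C\Lambda^2\sqrt\theta\log N/\omega$, and admissibility follows. ∎

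## 3. The information contained in spin-glass configurations

Write $q=\sigma\cdot\sigma'/N$ for the overlap of two independent configurations, and $\mathbb E$ for the average over couplings. We will use the elementary symmetric polynomials $e_j$. Newton's identities give

$$|e_j(u)|\le C\Big(\Big|\sum_iu_i\Big|+\sqrt N\Big)^j\qquad\text{if all }|u_i|\le4.\tag{11}$$

We first bound the local fields, following [6]. For an SK background and $0\le\rho^2\le N/12$, $F_i$ is Gaussian with bounded variance. It is independent of the thermal average $\langle\cdot\rangle_{-i}$ with spin $i$ removed. For $\lambda\ge0$,

$$\mathbb E\langle\cosh\lambda F_i\rangle=\mathbb E\frac{\langle\cosh F_i\cosh\lambda F_i\rangle_{-i}}{\langle\cosh F_i\rangle_{-i}}\le e^{C(1+\lambda)^2}.\tag{12}$$

Take $\lambda=\sqrt{\log N}$. Jensen's and Markov's inequalities then give the last condition in (2) with probability $1-o(1)$, for large $L$. Also $\|J\|\le3\beta$ with probability $1-o(1)$. The SK model therefore lies in $\mathcal P_L$, as stated earlier.

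### Above the critical temperature

Let $\langle\cdot\rangle_t$ correspond to $\mathcal H_*+\sqrt t\,\Delta$, and put $k(\sigma,\sigma')=\mathbb E\,\Delta(\sigma)\Delta(\sigma')$. Let $f\in[0,1]$ be the rejection probability of any test on $M$ configurations. It may depend on $\mathcal H_*$. Since $k(\sigma,\sigma)$ is constant, Gaussian integration by parts gives the standard formula [15]

$$\frac d{dt}\mathbb E\langle f\rangle_t=\mathbb E\Big\langle f\Big[\sum_{a<b\le M}k_{ab}-M\sum_{a\le M}k_{a,M+1}+\tfrac{M(M+1)}2k_{M+1,M+2}\Big]\Big\rangle_t,$$

where $k_{ab}=k(\sigma^a,\sigma^b)$.

At fixed couplings, decompose $k=k_0+k_1(\sigma)+k_1(\sigma')+k_2(\sigma,\sigma')$, where $k_1$ and $k_2$ have zero thermal mean in each argument. After the two extra replicas are averaged out, the bracket becomes

$$\sum_{a<b}k_2(\sigma^a,\sigma^b)-\sum_ak_1(\sigma^a).$$

These terms are orthogonal, so their sum has mean square at most $M^2\langle k^2\rangle_t$. Therefore

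$$\big|\mathbb E\langle f\rangle_1-\mathbb E\langle f\rangle_0\big|\le M\sup_{0\le t\le1}\big(\mathbb E\langle k^2\rangle_t\big)^{1/2}.\tag{13}$$

**Lemma 2.** *Take an SK background with $0\le\beta<1$. Suppose either that $\rho\le1$, or that $p\ge4$ and $\rho^2\le N/12$. With $\eta=(1-\beta^2)/4$, we have $\mathbb E\langle e^{\eta Nq^2/2}\rangle_t\le C$ for all $t\in[0,1]$.*

*Proof.* We use Talagrand's second-moment and convexity argument [15]. The covariance of the Hamiltonian is at most $N(\beta^2q^2/2+q^4/12)+C$. For uniform spins, the rate function of $q$ is at least $q^2/2+q^4/12$. Normalize the partition function so that $\mathbb EZ=1$. Stirling's formula then gives

$$\mathbb E\big[Z^2\langle e^{\eta Nq^2}\rangle_t\big]\le C.$$

Express the couplings through a standard Gaussian vector $g$. By the Paley–Zygmund and Markov inequalities, there is a set $\mathcal G$ of measure at least $c$ on which $Z\ge1/2$ and $N\langle q^2\rangle_t\le C$. On this set $\|\nabla_g\log Z\|\le C$, because its square is the thermal average of the covariance.

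Convexity gives $\log Z(g)\ge-\log2-C\operatorname{dist}(g,\mathcal G)$ for all $g$. Gaussian concentration then implies $\mathbb EZ^{-2}\le C$. Finally,

$$\big(\mathbb E\langle e^{\eta Nq^2/2}\rangle_t\big)^2\le\mathbb E\big[Z^2\langle e^{\eta Nq^2}\rangle_t\big]\,\mathbb EZ^{-2}\le C.\qquad∎$$

Since $k=\rho^2e_p((\sigma_i\sigma_i')_i)/\binom Np$, Eq. (11) gives $|k|\le C\rho^2(|q|+N^{-1/2})^p$. By Lemma 2, the right side of (13) is at most $CM\rho^2N^{-p/2}$. Detection requires the left side to be at least $1-2\delta-o(1)$. This proves Theorem 1(a) and, with $\beta=0$, the lower bound in Theorem 2.

Estimation needs far more data, on any background. Given $\mathcal H_*$, one configuration carries information at most

$$\mathbb E\big[\langle\Delta\rangle_1-\log\langle e^\Delta\rangle_0\big]\le\rho^2$$

about the $K_\alpha$, by integration by parts and Jensen's inequality. The Gaussian rate–distortion bound requires information $\frac12\binom Np\log2$ to reach mean squared error $\rho^2/2$. Estimation therefore needs $cN^p/\rho^2$ configurations.

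### Below the critical temperature

The upper bounds use the pair energy at every temperature, and the overlap when $\beta>1$.

**Lemma 3.** *In the setting of Theorem 1, there are numbers $\kappa_N\ge c$ such that $\mathbb E\langle|\mathcal H_*/N-\kappa_N|\rangle\to0$. If $\beta>1$, then $\langle q^2\rangle\ge1/\log N$ with probability $1-o(1)$.*

*Proof.* Put $\kappa_N=\mathbb E\langle\mathcal H_*\rangle/N=\beta^2(1-\mathbb E\langle q^2\rangle)/2$. By (3),

$$\langle\sigma_1\sigma_2\rangle^2\le\langle\tanh^2F_1\rangle\le1-e^{-2\langle|F_1|\rangle}.$$

Together with (12), this gives $\kappa_N\ge c$.

For the other claims it suffices to consider subsequences on which $\rho^2/N\to\gamma^2$. The covariance is then $N(\beta^2q^2/2+\gamma^2q^p)+o(N)$. We use two known facts [16]. The limit $\Phi(\beta,\gamma)$ of $N^{-1}\mathbb E\log\sum_\sigma e^{\mathcal H}$ is the minimum of the Parisi functional. It is differentiable in $\beta$, with

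$$\partial_\beta\Phi=\tfrac\beta2(1-q_2),\qquad q_2=\int q^2\,d\zeta,$$

where $\zeta$ is a minimizing measure. Gaussian concentration shows that $N^{-1}\log\langle e^{\pm\epsilon\mathcal H_*}\rangle$ tends to $\Phi(\beta\pm\epsilon\beta,\gamma)-\Phi(\beta,\gamma)$. By differentiability and Markov's inequality, $\mathcal H_*/N$ concentrates at $\beta^2(1-q_2)/2$. The bound $|\mathcal H_*|/N\le\|J\|/2$ gives convergence in mean.

Now let $\beta>1$. If $q_2=0$, the Parisi formula would give $\Phi=\log2+\beta^2/4+\gamma^2/2$. However, Jensen's inequality and the replica-symmetric trial value at small $q>0$ give

$$\Phi(\beta,\gamma)-\frac{\gamma^2}2\le\Phi(\beta,0)\le\log2+\frac{\beta^2}4+\frac{\beta^2(1-\beta^2)}4q^2+O(q^3).$$

Hence $q_2>0$.

To obtain a statement in probability, we use the Ghirlanda–Guerra method [17]. Put $Q=\langle q^2\rangle$. For a smooth function $\chi$, integration by parts gives

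$$\frac1N\mathbb E[\chi(Q)\langle\mathcal H_*\rangle]=\frac{\beta^2}2\mathbb E[\chi(Q)(1-Q)]+\beta^2\,\mathbb E\big[\chi'(Q)(\langle q_{12}^2q_{13}^2\rangle-Q^2)\big].$$

The last parenthesis lies between $0$ and $Q$. Concentration of $\mathcal H_*/N$ therefore implies, uniformly for $0\le\chi\le1$,

$$q_2\,\mathbb E\chi(Q)\le\mathbb E[Q\chi(Q)]+2\,\mathbb E[Q|\chi'(Q)|]+o(1).$$

Take $\epsilon=(\log N)^{-1/2}$. Choose $\chi=1$ below $\epsilon^2$ and $\chi=0$ above $\epsilon$, with $|Q\chi'(Q)|\le2/\log(1/\epsilon)$. The right side tends to zero. ∎

## 4. Confirmation testing without a second simulation

The test has an order $j\ge3$ and a threshold $\theta\in[N^{-3},1]$. Like other tests of composite hypotheses [18], it fits on one part of the data and tests on the rest.

1. Solve (4) on $n=\lceil\omega N^2/\sqrt\theta\,\rceil$ configurations. Reject if the fit is not admissible.
2. Take two new batches of $M=\lceil C_1N^{j/2}/\theta\rceil$ configurations each. For every configuration, draw $Y$ independently and form the residuals $x_i=\sigma_i-\tanh Y_i$.
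3. Let $V=(x_\alpha)_{|\alpha|=j}$, where $x_\alpha=\prod_{i\in\alpha}x_i$. With primes marking the second batch, compute
$$T_1=\frac1{M^2}\sum_{a,b}V_a\cdot V_b',\qquad T_2=\frac1{M^2}\sum_{a,b}(V_a\cdot V_b')^2.$$
Reject if $T_1>\theta$ or $T_2>C_0N^j$.

The vectors $V$ are never stored, since $V\cdot V'=e_j((x_ix_i')_i)$ takes $O(jN)$ operations. The fit consists of $N$ convex problems, and solving them to inverse-polynomial accuracy preserves (6). The running time is thus a fixed polynomial in $j$, $N$ and $N_{MC}=n+2M$.

Let $E$ denote the average over a new configuration and its auxiliary field, with the couplings and the fit held fixed. Put $\mu=EV$.

**Lemma 4.** *For suitable $C_0,C_1$ and large $N$, the test accepts every member of $\mathcal P_L$ with probability at least $1-\delta/2$. For any Hamiltonian and any admissible fit with $\|\mu\|^2\ge2\theta$, it rejects with probability at least $1-\delta/2$.*

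*Proof.* Put $\Sigma=EVV^T$ and $\Xi=\|\Sigma\|_F$. Then $ET_1=\|\mu\|^2$ and $ET_2=\Xi^2$. The average of a symmetric kernel $f$ over two batches has variance at most $2E(E'f)^2/M+Ef^2/M^2$, where $E'$ averages the second argument. Since $\|V\|^2\le B:=4^jN^j$ and $V^T\Sigma V\le B\Xi$,

$$\operatorname{Var}T_1\le\frac{2\|\mu\|^2\Xi}M+\frac{\Xi^2}{M^2},\qquad\operatorname{Var}T_2\le\frac{2B\Xi^3}M+\frac{B^2\Xi^2}{M^2}.\tag{14}$$

Suppose first that $\mathcal H\in\mathcal P_L$ and that (6) holds. By (5), the law of $\sigma$ given $y$ is the product measure $\pi$ with means $m$, reweighted by $e^U$, where

$$U=[h-\hat h+(J-\hat J)m]\cdot x+\tfrac12x^T(J-\hat J)x.$$

The linear coefficient has norm at most $\sqrt{2s}$, and $\|J-\hat J\|_F\le\sqrt s$. Also $E_\pi U=0$. The Hoeffding and Hanson–Wright inequalities [19] give $\|U\|_{L^r(\pi)}\le Cr\sqrt s$ for $r\ge2$. It follows that

$$E_\pi e^U\ge1,\qquad E_\pi e^{2U}\le C,\qquad E_\pi(e^U-1-U)^2\le Cs^2.$$

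Under $\pi$, the $x_\alpha$ are orthogonal and have norms at most one. Because $j\ge3$, they are also orthogonal to $1+U$. Bessel's inequality gives $\|E[V\mid y]\|^2\le Cs^2$, so $\|\mu\|^2=o(\theta)$.

Under two such product measures, (11) and Hoeffding's inequality bound the fourth moment of $V\cdot V'$ by $CN^{2j}$. Cauchy–Schwarz then gives $\Xi^2\le CN^j$. Choose $C_0$ large, and then $C_1$ large. Acceptance follows from Lemma 1, Markov's inequality for $T_2$, and Chebyshev's inequality for $T_1$.

Now suppose $\|\mu\|^2\ge2\theta$. If $\Xi^2\le2C_0N^j$, then $\Xi/M\le\sqrt{2C_0}\,\theta/C_1$, and (14) shows that $T_1>\theta$ with the required probability. Otherwise $B/(M\Xi)\le4^j/(C_1\sqrt{2C_0})$, and (14) shows that $T_2>\Xi^2/2>C_0N^j$ with the required probability. ∎

It remains to show that the missing interactions make $\mu$ large, whatever the fit has absorbed. Averaging over $z$ gives

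$$\mu_\alpha=\langle S_\alpha w_\alpha\rangle,\qquad w_\alpha(\sigma)=E_z\prod_{i\in\alpha}(1-\sigma_i\tanh Y_i)\in(0,2^j).$$

Each factor is at least $e^{-2|Y_i|}$, and admissibility gives $E_z\|Y\|^2\le CN$. By Jensen's inequality,

$$\tbinom Nj^{-1}\sum_{|\alpha|=j}w_\alpha(\sigma)w_\alpha(\sigma')\ge c\qquad\text{for all }\sigma,\sigma'.\tag{15}$$

In the analysis we may replace an inadmissible fit by zero, since the test has already rejected.

For $j\le p$, let $\mathcal B_\alpha$ be the family of $(p-j)$-sets disjoint from $\alpha$. Define

$$\Gamma_\alpha=\frac1{|\mathcal B_\alpha|}\sum_{\gamma\in\mathcal B_\alpha}\langle w_\alpha S_\gamma\rangle^2.$$

**Lemma 5.** *Let $v,\varepsilon>0$ depend on $N$ and satisfy*

$$v^2\le\rho^2|\mathcal B_\alpha|\big/\tbinom Np,\qquad nv^2\to0,\qquad v^2/\varepsilon\to0.$$

*Suppose that, with probability $1-o(1)$, at least a fixed fraction $c_0$ of the sets $\alpha$ have $\Gamma_\alpha\ge\varepsilon$. Then, for large $N$, $\|\mu\|^2\ge cN^jv^2\varepsilon$ with probability at least $1-\delta/2$.*

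*Proof.* Fix $\alpha$. Splitting each Gaussian $K_{\alpha\cup\gamma}$ into two independent parts, write

$$\mathcal H=\mathcal H^\circ+D,\qquad D=\frac{v\,S_\alpha}{\sqrt{|\mathcal B_\alpha|}}\sum_{\gamma\in\mathcal B_\alpha}g_\gamma S_\gamma,$$

where $g$ is standard Gaussian and independent of $\mathcal H^\circ$. For fixed $\eta>0$, consider the event

$$\mathcal E_\alpha=\{\Gamma_\alpha\ge\varepsilon,\ |\mu_\alpha|\le\eta v\sqrt\varepsilon\}.$$

The fit depends on $g$, and we first remove this dependence. The mean relative entropy between the two Boltzmann distributions is

$$\mathbb E\big[\log\langle e^D\rangle^\circ-\langle D\rangle^\circ\big]\le v^2/2.$$

By Pinsker's inequality, drawing the $n$ fitting configurations from $\mathcal H^\circ$ changes the probability of $\mathcal E_\alpha$ by at most $v\sqrt n/2=o(1)$. Make this replacement, and condition on $\mathcal H^\circ$ and the fit. The function $w_\alpha$ is now fixed, while $g$ remains standard Gaussian.

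Each $D(\sigma)$ has variance $v^2$, so

$$\mathbb E_g\langle|e^D-1|\rangle^\circ\le Cv,\qquad\mathbb E_g\langle|e^D-1-D|\rangle^\circ\le Cv^2.$$

Let $\Gamma^\circ_\alpha$ be defined with $\langle\cdot\rangle^\circ$. With errors bounded uniformly in probability, we obtain $\langle e^D\rangle^\circ=1+O(v)$, $\sqrt{\Gamma_\alpha}=\sqrt{\Gamma_\alpha^\circ}+O(v)$, and

$$\langle e^D\rangle^\circ\mu_\alpha=\langle S_\alpha w_\alpha\rangle^\circ+\langle S_\alpha w_\alpha D\rangle^\circ+O(v^2).$$

The second term on the right is Gaussian with variance $v^2\Gamma_\alpha^\circ$. Outside an event of probability $o(1)$, $\mathcal E_\alpha$ requires $\Gamma_\alpha^\circ\ge\varepsilon/4$ and confines this Gaussian to a fixed interval of length $6\eta v\sqrt\varepsilon$. Thus $P(\mathcal E_\alpha)\le5\eta+o(1)$, uniformly in $\alpha$.

By Markov's inequality, these events occur for at most a fraction $c_0/2$ of the sets, except with probability $10\eta/c_0+o(1)$. A fraction $c_0/2$ of the sets then has $|\mu_\alpha|>\eta v\sqrt\varepsilon$. Taking $\eta$ small proves the lemma. ∎

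We check the hypothesis on $\Gamma_\alpha$ in three cases. Each check is uniform over admissible fits. Note that the allowed range of $v^2$ extends to $c\rho^2N^{-j}$.

**Weak interactions on any background.** Let $\rho\le1$ and take $j=p$. By (15) and the bound $w_\alpha\le2^j$, a fixed fraction of the sets has $\langle w_\alpha\rangle\ge c$. Since $\Gamma_\alpha=\langle w_\alpha\rangle^2$, we can choose

$$\varepsilon=c,\qquad v^2=c\rho^2N^{-p},\qquad\theta=c'\rho^2,$$

with $c'$ sufficiently small. Then $nv^2\le C\omega N^{2-p}\to0$. Lemmas 4 and 5 give detection from $CN^{p/2}/\rho^2+C\omega N^2/\rho$ configurations. This completes Theorem 2, and proves Theorem 1(b) for $\rho\le1$.

**The SK background at any temperature.** Let $p\ge6$ and $1\le\rho^2\le N/12$, and take $j=p-2$. When $\|J\|\le3\beta$, uniformly in $\alpha$ and $\sigma$,

$$\sum_{i,l\notin\alpha}J_{il}\sigma_i\sigma_l=2\mathcal H_*+O(\sqrt N).$$

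By Lemma 3, with probability $1-o(1)$ every set with $\langle w_\alpha\rangle\ge c$ satisfies

$$cN\le\sum_{i,l\notin\alpha}J_{il}\langle w_\alpha\sigma_i\sigma_l\rangle\le\|J\|_F\,N\sqrt{\Gamma_\alpha}.$$

Since $\|J\|_F^2\le CN$, we can choose

$$\varepsilon=c/N,\qquad v^2=c\rho^2N^{2-p},\qquad\theta=c'\rho^2/N.$$

Both $nv^2\le C\omega N^{5-p}$ and $v^2/\varepsilon\le CN^{4-p}$ tend to zero. The batch size $M$ is of order $N^{p/2}/\rho^2$, and $n/M\le C\omega N^{(6-p)/2}$. This proves Theorem 1(b).

**The spin-glass phase.** Let $\beta>1$, and take $j\in\{3,4\}$ with $p-j$ even. Comparing sampling with and without replacement gives

$$\Gamma_\alpha=\langle w_\alpha(\sigma)w_\alpha(\sigma')\,q^{p-j}\rangle+O(1/N).$$

The main term is at most $4^j\langle q^{p-j}\rangle$. By (15), its average over $\alpha$ is at least $c\langle q^{p-j}\rangle$. It is therefore of that order for a fixed fraction of the sets. By Lemma 3 and Jensen's inequality, we can choose

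$$\varepsilon=c(\log N)^{-(p-j)/2},\qquad v^2=c\bar\rho^{\,2}N^{-j},\qquad\theta=\bar\rho^{\,2}/\omega.$$

Here $nv^2\le C\omega^{3/2}N^{2-j}\to0$ and $N^jv^2\varepsilon/\theta\to\infty$, so Lemmas 4 and 5 apply.

Run the tests of orders three and four, and reject if either rejects. Their parameters do not depend on $p$, and together they use $N^{2+o(1)}/\bar\rho^{\,2}$ configurations. This proves Theorem 1(c). The same argument applies to any background for which the full model has $\langle q^2\rangle\ge1/\log N$ with probability tending to one.

## 5. Conclusions

One Gaussian auxiliary vector per configuration can replace the second MC simulation in confirmation testing. The resulting test has controlled error on both sides of the spin-glass transition, and it attains the optimal rate $N^{p/2}/\rho^2$ in the ranges stated above. For extensive interactions with $p\ge7$, the number of configurations needed falls from order $N^{p/2-1}$ to at most $N^{2+o(1)}$ as the temperature passes below the SK critical point.

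The power guarantees assume independent equilibrium configurations, fixed $p$, and Gaussian missing couplings. We have not shown that the low-temperature exponent two is optimal. The high-temperature bounds for extensive four- and five-spin interactions also do not match, because our fitting step alone uses $N^{2+o(1)}$ configurations.

## References

1. R. H. Swendsen, Phys. Rev. Lett. **52**, 1165 (1984).
2. H. B. Callen, Phys. Lett. **4**, 161 (1963).
3. J. Besag, The Statistician **24**, 179 (1975); E. Aurell and M. Ekeberg, Phys. Rev. Lett. **108**, 090201 (2012).
4. J. Albert and R. H. Swendsen, "Detecting multi-spin interactions in the inverse Ising problem," arXiv:1703.01675.
5. A. Klivans and R. Meka, "Learning graphical models using multiplicative weights," FOCS (2017); L. Hamilton, F. Koehler and A. Moitra, NeurIPS (2017); M. Vuffray, S. Misra and A. Lokhov, NeurIPS (2020).
6. G. Chandrasekaran and A. Klivans, "Learning the Sherrington–Kirkpatrick model even at low temperature," arXiv:2411.11174.
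7. J. Gaitonde, A. Moitra and E. Mossel, "Bypassing the noisy parity barrier: learning higher-order Markov random fields from dynamics," STOC (2025).
8. C. Daskalakis, N. Dikkala and G. Kamath, arXiv:1612.03147; I. Bezáková, A. Blanca, Z. Chen, D. Štefankovič and E. Vigoda, arXiv:1901.07361; J. Yang, Q. Liu, V. Rao and J. Neville, "Goodness-of-fit testing for discrete distributions via Stein discrepancy," ICML (2018).
9. A. Martín del Campo, S. Cepeda and C. Uhler, arXiv:1410.1242.
10. S. Mukherjee, arXiv:2410.20213.
11. A. Kalai, A. Samorodnitsky and S.-H. Teng, "Learning and smoothed analysis," FOCS (2009).
12. J. Martens and I. Sutskever, "Parallelizable sampling of Markov random fields," AISTATS (2010).
13. J. A. Tropp, Found. Comput. Math. **12**, 389 (2012).
14. S. Chatterjee, Ann. Statist. **35**, 1931 (2007).
15. M. Talagrand, *Mean Field Models for Spin Glasses*, Vols. I and II (Springer, 2011).
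16. M. Talagrand, Ann. Math. **163**, 221 (2006); D. Panchenko, Ann. Probab. **42**, 946 (2014); Electron. Commun. Probab. **13**, 241 (2008); *The Sherrington–Kirkpatrick Model*, Ch. 3 (Springer, 2013).
17. S. Ghirlanda and F. Guerra, J. Phys. A **31**, 9149 (1998).
18. J. Acharya, C. Daskalakis and G. Kamath, "Optimal testing for properties of distributions," NeurIPS (2015).
19. M. Rudelson and R. Vershynin, Electron. Commun. Probab. **18**, no. 82 (2013).
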